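\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Ptime}{\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\BPP}{\mathsf{BPP}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\EXP}{\mathsf{EXP}}
\newcommand{\SPACE}{\mathsf{SPACE}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\Dec}{\mathrm{Dec}}
\newcommand{\Eval}{\mathrm{Eval}}
\newcommand{\Step}{\mathrm{Step}}

\begin{document}

\title{Characterizing Polynomial-Time Equilibria by Discounting Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose Alice and Bob play a zero-sum game in which the cards can be dealt, and the winner determined, in polynomial time. The minimax theorem promises them an equilibrium. Is there still one if they must themselves run in polynomial time? Halpern, Pass and Reichman showed that there need not be, using an exponentially hard one-way function.

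We determine exactly when there is. Every such Bayesian game has approximate equilibria for polynomial-time players iff $\PSPACE=\BPP$. In fact, unless $\PSPACE=\BPP$, there is one explicit symmetric game in which every efficient strategy loses to another with probability $1-o(1)$, at infinitely many sizes. Equilibria with negligible error always exist iff parallel computations of every polynomial duration can be fast-forwarded in one fixed probabilistic polynomial time. This fails if $\Ptime=\BPP$. For games with polynomially many moves, equilibria always exist iff $\EXP=\BPP$.

In our games the players report on the steps of a long computation, and the referee discounts the stake on each step by the time at which that step occurs.
\end{abstract}

\section{Introduction}

Every finite two-player zero-sum game has an equilibrium, but nothing guarantees that the players can afford to play it. Games in cryptography come in sequences $G_1,G_2,\ldots$, and the players of $G_n$ are probabilistic machines running in time polynomial in $n$. The accepted solution concept in this setting is a pair of efficient strategies from which no {\it efficient} deviation is profitable~\cite{DHR,HPS}. We call such a pair a polynomial Nash equilibrium.

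Do polynomial equilibria always exist? Hardness of optimal play does not answer the question, because bounding the players removes deviations as well as candidate equilibria. In the Factoring game studied by Fortnow and Santhanam~\cite{FS}, hardness even creates an equilibrium: Alice sends a number which is hard to factor, and Bob doesn't try.

Halpern, Pass and Reichman~\cite{HPR} gave a zero-sum Bayesian game with no polynomial equilibrium, even an approximate one. Their proof assumes a one-way function on $k$ bits which is $2^{k/10}$-secure against time $2^{k/30}$. They close by asking which conditions ensure that equilibria exist. Their theorem leaves open whether cryptography has anything to do with the failure, whether the failure can be proved outright, and whether $\Ptime=\NP$ would prevent it.

In this paper we settle the existence question for two-player zero-sum games, by giving conditions which are both necessary and sufficient.
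\begin{itemize}
\item Approximate polynomial equilibria exist in all Bayesian games iff $\PSPACE=\BPP$ (Theorems~\ref{NoEq} and~\ref{YesEq}).
\item Polynomial equilibria with negligible error exist in all Bayesian games iff every uniform computation on $2^n$ processors can be {\it fast-forwarded} (Theorem~\ref{Exact}). This means that a single probabilistic polynomial-time algorithm predicts any bit of the computation up to time $n^k$, for every constant $k$ and all large $n$.
\item Polynomial equilibria of either kind exist in all extensive games iff $\EXP=\BPP$ (Theorem~\ref{Extensive}).
\end{itemize}
Thus the conclusion of Halpern, Pass and Reichman follows from any one-way function, from $\NP\not\subseteq\BPP$, and from the still weaker assumption $\PSPACE\neq\BPP$. The last assumption cannot be weakened, since their conclusion implies it.

\subsection{The Race Game and the Discounted Game}

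Following Fortnow and Santhanam~\cite{FS}, we tie the equilibria of a game to the complexity of a problem, and our scoring resembles their discounting of payoffs by computation time. They discount by the player's own running time, and so change the model. We leave the model alone and put a discount into the rules of a game. The referee has in mind a long parallel computation which she cannot carry out. She checks one player's report on step $i$ against the other's report on step $i-1$, and the fine for a failed check is discounted according to $i$.

Discounting is what makes it pay to tell the truth. A false report on step $i$ may get the opponent fined at step $i+1$, but it gets its author fined at step $i$, and the earlier fine is the larger.

In the {\it Race game} the discount is so steep that the first error decides the outcome. The game then behaves like the Largest Integer game, where a player's integer is the number of steps he gets right. We show that any efficient strategy can be used as a subroutine to get one step further than it usually gets. So every efficient strategy can be beaten, unless one of them reaches the end of a $\PSPACE$-hard computation.

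In the {\it Discounted game} the discount is gentle, about $1/i^2$ at step $i$, and the referee examines just one step. She can therefore supervise a computation far longer than her own running time. Errors at any polynomial time still have a non-negligible price, so an equilibrium strategy must be right at all polynomial times at once.

\subsection{Further Discussion of the Model}

We require that types can be sampled in polynomial time. The game of~\cite{HPR} has this property, and without some such requirement the question is trivial. For let Bob's type in $G_n$ be the $n$th bit of an uncomputable sequence, and pay Alice $1$ if she names it and $-1$ if not. One of the two constant strategies earns $1$ in each $G_n$, so an approximate equilibrium would compute the sequence.

Our games give the players private, correlated types, whereas the game of~\cite{HPR} gives them a common type. With a common type, near-optimal strategies can be found within the polynomial hierarchy~\cite{LY}, so $\Ptime=\NP$ already yields approximate equilibria. We do not determine the exact condition for that subclass. Also, our negative results apply a fortiori to general-sum games, but our positive results are for zero-sum games only.

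\subsection{Related Work}

The closest work is~\cite{HPR}, which also simulates the Largest Integer game, using puzzles of increasing size. Halpern and Pass~\cite{HP} study existence when computation is costly rather than bounded, as do Fortnow and Santhanam~\cite{FS}. Budinich and Fortnow~\cite{BF} show that equilibria with little randomness in repeated matching pennies correspond to one-way functions.

For {\it unbounded} players, the complexity of games with an efficient referee is well understood~\cite{FKS,FK}. Feige and Kilian~\cite{FK} proved that one round captures $\PSPACE$ and polynomially many rounds capture $\EXP$. Checking two competing players against each other along random curves is their technique, later developed in~\cite{CRR,KR}, and the Race game is a symmetric variant of their one-round game. These works show that a player who can carry out the whole computation wins. We need to understand play when neither player can.

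Several other tools are borrowed. The sequence of polynomials in Section~\ref{constructionsec} is a standard arithmetization~\cite{LFKN,Shamir,TV,GKR}. Alternating between learning one level and self-reducing the next is due to Impagliazzo and Wigderson~\cite{IW}, and was applied to $\PSPACE$ by Trevisan and Vadhan~\cite{TV}. Using one known value to single out a polynomial comes from Sudan, Trevisan and Vadhan~\cite{STV}, and correction along random lines from Beaver and Feigenbaum~\cite{BeF}. Our existence results use multiplicative weights~\cite{FrS} run in parallel, as in~\cite{GW}. In particular, Theorem~\ref{YesEq} is a version for strategies of the known $\PSPACE$ upper bound.

\section{Preliminaries}
\label{prelimsec}

All games are between Alice and Bob and are zero-sum. Payoffs are those of Alice, and are numbers in $[-1,1]$ written in binary. PPT stands for probabilistic polynomial time. A function of $n$ is {\it negligible} if it is $n^{-\omega(1)}$, and we call it {\it tiny} if it is at most $\poly(n)2^{-n}$.

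In a {\it polynomial Bayesian game} $G_1,G_2,\ldots$, a PPT algorithm on input $1^n$ samples a type for each player. Each player sees his own type and chooses an action. Types and actions are strings of length $\poly(n)$, and the payoff is computed from them in time $\poly(n)$. In a {\it polynomial extensive game}, a PPT referee on input $1^n$ exchanges private messages of length $\poly(n)$ with the players for $\poly(n)$ rounds, and then announces the payoff. Players remember their messages and coins. Bayesian games are a special case.

Write $u_n(A,B)$ for the expected payoff in $G_n$. A pair of PPT strategies $(A,B)$ is a {\it polynomial $\epsilon$-NE} if for all PPT strategies $A',B'$ there is a negligible $\nu$ such that for all $n$,
\[
u_n(A',B)-u_n(A,B)\le\epsilon+\nu(n)
\quad\text{and}\quad
u_n(A,B)-u_n(A,B')\le\epsilon+\nu(n).
\]
When $\epsilon=0$ it is a {\it polynomial NE}. It is {\it strong} if one $\nu$ works for all strategies $A',B'$, efficient or not. We prove non-existence for the first notion and existence for the strong one, so our characterizations hold for both.

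The {\it guarantee} of a strategy is its owner's expected payoff against a best reply. Its {\it loss} is the amount by which this falls short of the value of $G_n$ to its owner. By the minimax theorem, two strategies with loss at most $\epsilon$ form a $2\epsilon$-equilibrium of $G_n$, and both strategies in an $\epsilon$-equilibrium of $G_n$ have loss at most $2\epsilon$.

\begin{lemma}
\label{BestReply}
In a polynomial extensive game, the guarantee of a PPT strategy and the moves of a best reply to it can be computed in polynomial space. Hence if $\PSPACE=\BPP$, every polynomial $\epsilon$-NE is strong.
\end{lemma}

\begin{proof}
Say the strategy is Bob's. Let $h$ be a sequence of messages received and sent by Alice. If $h$ is complete, consider the coin sequences of Bob and the referee under which Alice receives the messages in $h$ when she sends the messages in $h$. Let $W(h)$ be the sum over these of probability times payoff. If $h$ is incomplete, let $W(h)=\sum_m W(hm)$ if the next message $m$ comes from the referee, and $W(h)=\max_m W(hm)$ if it comes from Alice. By backward induction, always sending the first maximizing message is a best reply, and its payoff is $W$ of the empty sequence. The recursion has polynomial depth and uses numbers of polynomial length.

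If $\PSPACE=\BPP$, a PPT machine follows this best reply except with probability $2^{-n}$. So no deviation earns more than $2^{1-n}$ above a certain PPT deviation.
\end{proof}

We also need a model of parallel computation. A {\it local rule} is a polynomial-time map which assigns to each string $x$ two strings $\alpha(x),\beta(x)$ of the same length as $x$, and a function $\rho_x:\{0,1\}^2\to\{0,1\}$. It defines the bit held by processor $x$ at time $t$:
\[
v_0(x)=0,\qquad v_{t+1}(x)=\rho_x\big(v_t(\alpha(x)),v_t(\beta(x))\big).
\]
One can compute $v_t(x)$ in space $\poly(|x|,t)$ by recursion, and in time $\poly(t)2^{O(|x|)}$ by tabulation.

Local rules evaluate uniform circuits. Take a family of fan-in two circuits with constant inputs. Suppose that the gates of each circuit are named by strings of one length, and that the operation and predecessors of a gate can be computed from its name in polynomial time. This is a local rule, if we treat other strings as constant gates, and $v_t(x)$ is the value of gate $x$ as soon as $t$ exceeds its depth. For example, let a gate be a quantified Boolean formula together with an assignment to an initial segment of its variables, suitably padded. We obtain a rule $\mathcal{R}_0$ for which
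\[
K=\{x: v_{|x|}(x)=1\}
\]
is $\PSPACE$-hard.

We say that a local rule can be {\it fast-forwarded} if there is a PPT algorithm, taking $x$ and the binary representation of $t$, with the following property. For every constant $k$, all sufficiently long $x$ and all $t\le |x|^k$, it outputs $v_t(x)$ with probability at least $2/3$. The algorithm, and so its running time, does not depend on $k$. By the remarks above,
\begin{equation}
\label{sandwich}
\EXP=\BPP\ \Longrightarrow\ \text{every local rule can be fast-forwarded}\ \Longrightarrow\ \PSPACE=\BPP .
\end{equation}

\section{Our Construction}
\label{constructionsec}

We describe the questions and the test which our two games share. Fix a local rule. Throughout, $n$ is large enough, and for smaller $n$ our games have payoff $0$.

Let $r$ be the least number of the form $2\cdot3^j$ which exceeds $n$. We work in the field $\F=\F_2[Z]/(Z^r+Z^{r/2}+1)$ of size $2^r$. Let $S$ be the set of the $2^n$ elements $Z^{r-1}+g(Z)$ with $\deg g<n$. It contains neither $0$ nor $1$. Both $\F$ and $S$ can be sampled exactly with fair coins.

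\begin{lemma}
\label{Ladder}
There are $m,d,L\le\poly(n)$ and polynomials $f_0,f_1,\ldots:\F^m\to\F$ of total degree at most $d$, with $f_0=0$, such that:
\begin{enumerate}
\item For $i\ge1$ and $p\in\F^m$,
\[
f_i(p)=\Gamma_i\big(p,\,f_{i-1}(\pi_i^0(p)),\,f_{i-1}(\pi_i^1(p))\big),
\]
where $\Gamma_i,\pi_i^0,\pi_i^1$ are computable in time $\poly(n,\log i)$.
\item For $t\ge0$ and $x\in\{0,1\}^n$, $f_{tL}(x,0,\ldots,0)=v_t(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The predicate ``$y=\alpha(x)$, $z=\beta(x)$ and $\rho_x(a,b)=1$'' has a circuit which can be built in time $\poly(n)$. Adding a vector $e$ of variables for its gates gives a 3-CNF in $U=(x,y,z,a,b,e)\in\{0,1\}^\ell$. It is satisfied by exactly one $e$ when the predicate holds, and by none otherwise. Let $\Phi(U)$ be the product over its clauses of their indicator polynomials, each of degree at most three.

Let $V_t$ be the multilinear polynomial which agrees with $v_t$ on $\{0,1\}^n$, and let $\eq(a,b)=ab+(1-a)(1-b)$. For $X\in\F^n$ and $U\in\F^\ell$ define
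\begin{align*}
g_{t,0}(X,U)&=\Phi(U)\,\eq(a,V_t(y))\,\eq(b,V_t(z))\prod_{k=1}^n\eq(X_k,x_k),\\
g_{t,j}(X,U)&=g_{t,j-1}(X,U)|_{U_j=0}+g_{t,j-1}(X,U)|_{U_j=1}\qquad(1\le j\le\ell).
\end{align*}
Then $g_{t,\ell}$ is the sum of $g_{t,0}$ over Boolean $U$, and is multilinear in $X$. For Boolean $X$, one term of the sum is $1$ if $v_{t+1}(X)=1$, and all other terms are $0$. So $g_{t,\ell}(X,U)=V_{t+1}(X)$.

Put $m=n+\ell$, $L=\ell+1$ and $f_{tL+1+j}=g_{t,j}$ for $0\le j\le\ell$. Then $f_{tL}(X,U)=V_t(X)$ for all $t$, and the two displayed equations give the first property. All degrees are at most $d=\deg\Phi+4n+2$.
\end{proof}

We call $i$ the {\it level} of $f_i$. A {\it curve} is a map $C:\F\to\F^m$ whose coordinates are polynomials of degree at most $5$. Let $\mu_i^p$ be the uniform distribution on curves with
\[
C(0)=\pi_{i+1}^0(p),\qquad C(1)=\pi_{i+1}^1(p),
\]
and let $\mu_i$ be the average of $\mu_i^p$ over uniform $p\in\F^m$.

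Curves correspond bijectively to their values at any six points. So under each $\mu_i^p$, and hence under $\mu_i$, {\it the values of $C$ at any four distinct points of $S$ are independent and uniform}. These values are independent of $p$. We can therefore sample $\mu_i$ conditioned on up to four of them, by choosing $p$ and the remaining values uniformly and interpolating.

A {\it question} at level $i$ is a curve $C$. An {\it answer} is a univariate polynomial $q$ of degree at most $D=5d$, and malformed answers are read as zero. The answer is {\it correct} if $q=f_i\circ C$. A wrong answer agrees with the correct one on at most a fraction $\eta=D/2^n$ of $S$.

The {\it test} at level $i\ge1$ uses a parameter $s\in S$. One player has answered $q$ to a question $C$ at level $i$. The other, the {\it witness}, has answered $q'$ to a question $C'$ drawn from $\mu_{i-1}^{C(s)}$. The first player passes if
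\[
q(s)=\Gamma_i\big(C(s),q'(0),q'(1)\big).
\]
When $i=1$ the referee supplies the correct answer $q'=0$ herself. By Lemma~\ref{Ladder},
\begin{equation}
\label{test}
\text{if $q'$ is correct, then $q$ passes iff } q(s)=f_i(C(s)).
\end{equation}

\section{The Race Game}
\label{racesec}

We use the rule $\mathcal{R}_0$ and the levels $1,\ldots,H$, where $H=nL$. A {\it chain} is sampled by choosing $s_1,\ldots,s_H\in S$ independently and uniformly, drawing $C_H$ from $\mu_H$, and drawing $C_{i-1}$ from $\mu_{i-1}^{C_i(s_i)}$ for $i=H,\ldots,2$.

The referee samples two independent chains. Alice is asked the questions at the odd levels of the first chain and the even levels of the second. Bob is asked the others. Each player thus has one question per level, and the opponent is always the witness. A player's type consists of his own $H$ questions and the $H$ parameters for his {\it opponent's} tests. (The parameters are there only so that the payoff is a function of types and actions.) His action is a list of $H$ answers.

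Let $a_i=1$ if Alice fails her test at level $i$, and $a_i=0$ otherwise. Define $b_i$ likewise for Bob. The payoff is the sign of the difference in discounted fines,
\[
\mathrm{sign}\Big(\sum_{i=1}^H2^{-i}(b_i-a_i)\Big).
\]
The first level at which $a_i\ne b_i$ determines the winner. This is a polynomial Bayesian game. It is symmetric, since exchanging the chains exchanges the players.

\begin{theorem}
\label{NoEq}
Suppose $\PSPACE\ne\BPP$. Then for every PPT strategy in the Race game there is another which beats it with probability at least $1-2/n$, for infinitely many $n$. The game has no polynomial $\epsilon$-NE for any constant $\epsilon<1$.
\end{theorem}

We derive the theorem from a statement which needs no assumption and treats each $n$ separately.

\begin{lemma}
\label{Climb}
For every PPT strategy $B$ there are a PPT strategy $A$ and a PPT algorithm $Q$ such that for each large $n$, at least one of the following holds.
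\begin{enumerate}
\item $A$ beats $B$ in $G_n$ with probability at least $1-2/n$.
\item $Q$ decides $K$ with probability at least $2/3$ on every input of length $n$.
\end{enumerate}
\end{lemma}

The proof has three ingredients. First, a player's type is easy to simulate and tells him nothing about where he is tested.

\begin{lemma}
\label{View}
Conditioned on all $2H$ parameters, the $H$ questions of either player are independent, and the one at level $i$ has distribution $\mu_i$.
\end{lemma}

\begin{proof}
Consider one chain and fix its parameters. The curve $C_H$ has distribution $\mu_H$. Let $j<H$, and condition on $C_{j+2},\ldots,C_H$. Then $C_{j+1}$ has distribution $\mu_{j+1}^p$ for some $p$, or $\mu_H$ if $j+1=H$. In both cases $C_{j+1}(s_{j+1})$ is uniform, so $C_j$ has distribution $\mu_j$. Hence the curves at levels of one parity are independent, with the stated distributions. A player receives one parity from each of two independent chains.
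\end{proof}

Second, the player who gets further wins. In a given play, the {\it height} of a player is the largest $h\in\{0,\ldots,H\}$ such that his answers at levels $1,\ldots,h$ are all correct.

\begin{lemma}
\label{Height}
For any strategies, the probability that Alice has greater height than Bob and does not win is at most $\eta$.
\end{lemma}

\begin{proof}
Fix Bob's type and coins, and suppose his first wrong answer is at level $i$. By Lemma~\ref{View} the parameter of his test at that level is still uniform. So except with probability $\eta$, his answer differs from the correct one at this parameter. Suppose that it does, and that Alice's height is at least $i$. At every level up to $i$, both witnesses are correct. By~\eqref{test}, both players pass below level $i$, while at level $i$ Alice passes and Bob fails. So Alice wins.
\end{proof}

Third, a strategy which is occasionally correct at some level lets us compute that level everywhere, once we know a single value. Fix a PPT strategy $B$. Let $B_i(C)$ be the procedure which places $C$ at level $i$ of a type, samples the rest of the type according to Lemma~\ref{View}, runs $B$, and returns its answer at level $i$. Let $\kappa_i$ be the probability that $B_i(C)$ is correct when $C$ is drawn from $\mu_i$. This is also the probability that $B$ is correct at level $i$ in the game.

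An {\it anchor} is a triple $(s,z,y)\in S\times\F^m\times\F$. Given an anchor, we define two polynomial-time procedures.

$\Dec_i(p)$ chooses $s'\in S$ uniformly, and returns $0$ if $s'=s$. Otherwise it makes $2n^2$ independent trials. In each it draws $C$ from $\mu_i$ conditioned on $C(s)=z$ and $C(s')=p$, and computes $q=B_i(C)$. It returns $q(s')$ for the first trial with $q(s)=y$, and $0$ if there is none.

$\Eval_i(p)$ chooses $p'\in\F^m$ uniformly and runs $\Dec_i(p+\lambda p')$ for $d+1$ fixed nonzero $\lambda\in\F$. It interpolates the results by a polynomial in $\lambda$ of degree at most $d$, and returns the value at $\lambda=0$.

\begin{lemma}
\label{Decode}
There is a tiny $\tau$ with the following property. Suppose $\kappa_i\ge1/n$, and the anchor is $(s,z,f_i(z))$ with $(s,z)$ uniform. Then for every $p\in\F^m$, the probability over the anchor and the coins that $\Eval_i(p)\ne f_i(p)$ is at most $\tau$.
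\end{lemma}

\begin{proof}
Each point $p+\lambda p'$ is uniform and independent of the anchor. By a union bound it is enough to show that $\Dec_i(p)$ has tiny error for uniform $p$. We condition on $s'\ne s$, which fails with probability $2^{-n}$.

Since $z$ and $p$ are uniform, the curve in any one trial has distribution $\mu_i$ and is independent of $(s,s')$. The procedure $B_i$ sees only the curve. So the probability that the trial gives a wrong $q$ with $q(s)=f_i(z)$ is at most $\eta$, and the probability that any trial does is at most $2n^2\eta$. A correct $q$ has $q(s)=f_i(z)$ and $q(s')=f_i(p)$. It remains to show that some trial gives a correct $q$.

Let $g(C)$ be the probability that $B_i(C)$ is correct. For a two-element set $e\subseteq S$, let
\[
Y_e=\E\big[g(C)\ \big|\ \text{the values of $C$ on $e$}\big]-\kappa_i,
\]
where $C$ is drawn from $\mu_i$. Then $\E[Y_e]=0$ and $\E[(g-\kappa_i)Y_e]=\E[Y_e^2]$. If $e$ and $e'$ are disjoint, then $Y_e$ and $Y_{e'}$ are independent. Hence for any partition $M$ of $S$ into pairs,
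\[
0\le\E\Big[\Big(g-\kappa_i-\sum_{e\in M}Y_e\Big)^2\Big]
=\mathrm{Var}(g)-\sum_{e\in M}\E[Y_e^2]
\le 1-\sum_{e\in M}\E[Y_e^2].
\]
Averaging over $M$, the mean of $\E[Y_e^2]$ over a uniform pair $e$ is at most $2^{1-n}$.

Given $s,s',z,p$, the trials are independent. Each is correct with probability $\kappa_i+Y_{\{s,s'\}}$, where $Y_{\{s,s'\}}$ is evaluated at the values $z,p$. By Markov's inequality applied to $Y_{\{s,s'\}}^2$, this is at least $1/(2n)$ except with probability $8n^22^{-n}$. When it is, all trials are wrong with probability at most $(1-1/(2n))^{2n^2}\le 2^{-n}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Climb}]
Both $A$ and $Q$ begin by finding an anchor for each level. Let $\Eval_0$ always return $0$. For $i=1,\ldots,H$ in turn, define
\[
\Step_i(p)=\Gamma_i\big(p,\Eval_{i-1}(\pi_i^0(p)),\Eval_{i-1}(\pi_i^1(p))\big).
\]
Then choose a fresh uniform pair $(\hat s_i,z_i)$, compute $y_i=\Step_i(z_i)$, and give $\Eval_i$ the anchor $(\hat s_i,z_i,y_i)$. Once its anchor is stored, $\Eval_i$ calls only $B$, and never $\Eval_{i-1}$. So all of this takes polynomial time.

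The strategy $A$ answers its question $C$ at level $i$ by running $\Step_i$ at $D+1$ points of $C$ and interpolating. The algorithm $Q$ accepts $x$ if $\Step_H(x,0,\ldots,0)=1$.

Let $j\in\{0,\ldots,H\}$ be largest such that $\kappa_1,\ldots,\kappa_j\ge1/n$. We claim that for $1\le i\le\min(j+1,H)$ and every fixed $p$,
\[
\Pr[\Step_i(p)\ne f_i(p)]\le2(i-1)\tau .
\]
For $i=1$ this holds because $f_0=0$. Suppose it holds for some $i<\min(j+1,H)$. The point $z_i$ is independent of the earlier anchors, so $y_i\ne f_i(z_i)$ with probability at most $2(i-1)\tau$. If we replaced $y_i$ by $f_i(z_i)$, then by Lemma~\ref{Decode} the two calls made by $\Step_{i+1}(p)$ would both be right except with probability $2\tau$. The replacement changes nothing when $y_i=f_i(z_i)$. This proves the claim for $i+1$.

If $j=H$, then $Q$ computes $f_{nL}(x,0,\ldots,0)=v_n(x)$ with tiny error for every $x$ of length $n$, and the second alternative holds.

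If $j<H$, then $B$ has height at least $j+1$ with probability at most $\kappa_{j+1}<1/n$. The coins of $A$ are independent of its type, so by the claim $A$ has height at least $j+1$ except with tiny probability. By Lemma~\ref{Height}, the first alternative holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{NoEq}]
Since $K\notin\BPP$, the second alternative of Lemma~\ref{Climb} fails for infinitely many $n$. This gives the first statement.

Now let $(A_0,B_0)$ be any pair of PPT strategies. As the game is symmetric, any strategy can be used in either seat. Apply the first statement to the strategy which follows $A_0$ or $B_0$ according to a fair coin. We get a PPT strategy $A$ which, for infinitely many $n$, beats each of $A_0$ and $B_0$ with probability at least $1-4/n$. For these $n$,
\[
\big(u_n(A,B_0)-u_n(A_0,B_0)\big)+\big(u_n(A_0,B_0)-u_n(A_0,A)\big)\ge2-16/n .
\]
So one of the players gains at least $1-8/n$ infinitely often by switching to $A$.
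\end{proof}

The bound on $\epsilon$ is the best possible for a symmetric game, where any pair $(A,A)$ has payoff $0$ and is a polynomial $1$-NE. Lemma~\ref{Climb} also shows that if every PPT algorithm fails to decide $K$ at all large lengths, then ``infinitely many $n$'' can be replaced by ``all large $n$''.

We turn to the converse.

\begin{theorem}
\label{YesEq}
If $\PSPACE=\BPP$, then for every constant $c$, every polynomial Bayesian game has a strong polynomial $n^{-c}$-NE.
\end{theorem}

We state the underlying lemma for all accuracies at once, because the next section needs it in that form.

\begin{lemma}
\label{Solver}
Fix a polynomial Bayesian game and one of the players. There are a local rule and a polynomial $P$ such that for all $1\le k\le n$, the player has a strategy $\sigma^{n,k}$ in $G_n$ with loss at most $2^{-k}P(n)$, of the following form. It tosses $P(n)$ coins. Each bit of (an encoding of) its action is $v_t(x)$, where $t=4^kP(n)$, and where $x$ has length at least $n$ and is computed in time $\poly(n)$ from $n$, $k$, the type, the coins and the position of the bit.
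\end{lemma}

\begin{proof}
Say the player is Alice, and she has $N$ actions. Write $\xi,\zeta$ for the two types and $u(\xi,\zeta,a,b)$ for the payoff. Let $\lambda=2^{-k}$ and $R=4^k$. For $j=1,\ldots,R$ we compute three tables.
\begin{enumerate}
\item For each $\xi$, a distribution $\sigma_j(\cdot\mid\xi)$ on actions, whose probabilities have $\poly(n)$ binary digits. It is within $\ell_1$-distance $\lambda$ of the distribution $\sigma^*_j(\cdot\mid\xi)$ proportional to $\exp(\lambda\sum_{i<j}g_i(\xi,a))$.
\item For each $\zeta$, the first action $b_j(\zeta)$ which minimizes $\sum_{\xi,a}\Pr[\xi,\zeta]\,\sigma_j(a\mid\xi)\,u(\xi,\zeta,a,b)$ over $b$.
\item For each $\xi$ and $a$, the number $g_j(\xi,a)$ obtained by rounding $\E[u(\xi,\zeta,a,b_j(\zeta))\mid\xi]$ towards zero to a multiple of $\lambda$. It is $0$ if $\xi$ has probability $0$.
\end{enumerate}
The strategy $\sigma^{n,k}$ chooses $j$ uniformly and plays $\sigma_j$.

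Fix $\xi$ and let $W_j=\sum_a\exp(\lambda\sum_{i\le j}g_i(\xi,a))$, so that $W_0=N$. Since $\exp(z)\le1+z+z^2$ for $|z|\le1$,
\[
W_j\le W_{j-1}\exp\Big(\lambda\sum_a\sigma_j^*(a\mid\xi)g_j(\xi,a)+\lambda^2\Big).
\]
Bounding $W_R$ from below by its largest term and taking logarithms gives
\[
\frac1R\sum_j\sum_a\sigma_j^*(a\mid\xi)g_j(\xi,a)\ \ge\ \max_a\frac1R\sum_jg_j(\xi,a)-\lambda(\ln N+1).
\]
Replacing $\sigma_j^*$ by $\sigma_j$, and undoing the rounding on both sides, costs at most $3\lambda$. Now average over $\xi$. The maximum on the right becomes the payoff of a best reply to the uniform mixture of the $b_j$, which is at least the value $\val(G_n)$. Since $b_j$ is a best reply to $\sigma_j$, every strategy $B$ satisfies
\[
u_n(\sigma^{n,k},B)\ge\frac1R\sum_ju_n(\sigma_j,b_j)\ge\val(G_n)-\lambda(\ln N+4).
\]
As $\ln N\le\poly(n)$, this is the claimed loss.

We add a final table giving the action for each type and each sequence of coins. The coins specify $j$ and a number $\omega\in[0,1)$ with as many digits as the probabilities. The action is the first at which the cumulative distribution of $\sigma_j(\cdot\mid\xi)$ exceeds $\omega$.

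Each table has $2^{\poly(n)}$ entries of $\poly(n)$ bits. Each entry is obtained from earlier tables by a constant number of layers of two kinds of operation. One kind is a polynomial-time operation on a few numbers. The other is a sum, maximum or minimum of $2^{\poly(n)}$ terms, which we compute by a binary tree. In particular, $\Pr[\xi,\zeta]$ is a sum over the coins of the sampler. For the first table we subtract the largest exponent, approximate the exponentials to $\poly(n)$ digits, normalize, round down, and give the leftover probability to the first action.

This yields a circuit of depth $4^k\poly(n)$. We name a gate by $1^n$, $k$, the round, the entry, and its place in the computation of that entry, padded to a common polynomial length. The wiring can be computed from the names in polynomial time. So these circuits, for all $n$ and $k$, form a single local rule, and a large enough $P$ satisfies all the bounds.
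\end{proof}

\begin{proof}[Proof of Theorem~\ref{YesEq}]
For each player, take $k=O(\log n)$ in Lemma~\ref{Solver} so that the loss is at most $n^{-c}/2$. Then $t\le\poly(n)$, so each bit of the action can be computed from the type and coins in polynomial space. If $\PSPACE=\BPP$, a PPT machine computes the whole action with error $2^{-n}$. The two machines have loss at most $n^{-c}/2+2^{1-n}$ for large $n$, so they form a strong polynomial $n^{-c}$-NE.
\end{proof}

The proof shows, with no assumption, that players limited to polynomial {\it space} have approximate equilibria in these games.

\section{The Discounted Game}
\label{discountsec}

The running time in Theorem~\ref{YesEq} grows with $c$. A polynomial NE requires one running time which serves for every $c$, and we now show what this amounts to.

\begin{theorem}
\label{Exact}
Every polynomial Bayesian game has a polynomial NE iff every local rule can be fast-forwarded. In that case the equilibria can be taken to be strong.
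\end{theorem}

Fix any local rule. In its Discounted game, the referee discounts a level by examining it less often. She chooses $k\in\{1,\ldots,n\}$ with probability $2^{-k}$, and then a level $i$ and a horizon $h$ independently and uniformly from $\{1,\ldots,2^k\}$. If no $k$ was chosen, or if $i>h$, the types are empty and the payoff is $0$. Otherwise she examines level $i$. The probability of examining level $i$ is
\[
w_i=\sum_{1\le k\le n,\ 2^k\ge i}8^{-k}(2^k-i+1),
\]
which is $\Theta(1/i^2)$ for $i\le2^{n-1}$ and zero for $i>2^n$. The property we need is that
\begin{equation}
\label{discount}
w_i-w_{i+1}=\sum_{1\le k\le n,\ 2^k\ge i}8^{-k}\ \ge\ \frac1{8i^3}\qquad(1\le i\le2^n).
\end{equation}

To examine level $i$, the referee tosses a fair coin to decide which player is tested. She draws $C$ from $\mu_i$, independent uniform $s,s'\in S$, and $C'$ from $\mu_{i-1}^{C(s)}$. The tested player gets the type $(i,C,s')$ and the witness gets $(i-1,C',s)$. Each answers his question, and the referee applies the test with parameter $s$. If the tested player fails, he pays $1$ to the witness. Otherwise the payoff is $0$.

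The two types together reveal the roles and the parameter, so this is a polynomial Bayesian game. It is symmetric, and so has value $0$. The point $C(s)$ is uniform for each $s$, so $C'$ has distribution $\mu_{i-1}$ and is independent of $s$. Thus a player whose type has level $i$ sees a curve drawn from $\mu_i$ and an independent uniform parameter, {\it whichever role he has}.

\begin{lemma}
\label{Price}
Let $B$ be any strategy in the Discounted game, and let $e_i$ be the probability that it answers wrongly on a type of level $i$. Then the loss of $B$ is at least
\[
\sum_{i=1}^{2^n}\frac{e_i}{16\,i^3}-\eta .
\]
\end{lemma}

\begin{proof}
Let the opponent always answer correctly, and put $e_0=0$. When $B$ is tested at level $i$, the parameter $s$ is independent of its type. By~\eqref{test}, it fails with probability at least $e_i-\eta$. When the opponent is tested at level $i$, she can fail only if the witness is wrong, which has probability $e_{i-1}$. So her expected payoff is at least
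\[
\frac12\sum_{i=1}^{2^n}w_i(e_i-\eta-e_{i-1})\ \ge\ \frac12\sum_{i=1}^{2^n}(w_i-w_{i+1})e_i-\eta .
\]
Now apply~\eqref{discount}.
\end{proof}

The choice of discount matters here. With equal weights the sum telescopes, and the bound says nothing about errors before the last level. With exponential discounting at a constant rate, errors at level $\omega(\log n)$ have a negligible price.

\begin{proof}[Proof of Theorem~\ref{Exact}]
Suppose every polynomial Bayesian game has a polynomial NE. By Theorem~\ref{NoEq}, $\PSPACE=\BPP$. Take any local rule and a polynomial NE $(A,B)$ of its Discounted game. By Lemma~\ref{BestReply} it is strong, so the loss $\nu(n)$ of $B$ is negligible. By Lemma~\ref{Price},
\[
e_i\le16\,i^3(\nu(n)+\eta)\qquad(1\le i\le2^n).
\]

We use $B$ to fast-forward the rule. Given $x$ of length $n$ and $t$, let $i=tL$. If $i=0$ or $i>2^n$, output $0$. Otherwise fix some $s_0\in S$. To guess $f_i(p)$, draw $C$ from $\mu_i$ conditioned on $C(s_0)=p$, run $B$ on $(i,C,s)$ with $s$ uniform, and evaluate the answer at $s_0$. For uniform $p$ the curve has distribution $\mu_i$, so the guess is wrong with probability at most $e_i$. Guess $f_i$ at the points $(x,0,\ldots,0)+\lambda p'$, for uniform $p'$ and $d+1$ nonzero $\lambda$, and interpolate to $\lambda=0$.

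By Lemma~\ref{Ladder}, the result is $v_t(x)$ except with probability $(d+1)e_i$. For any constant $k$, this is negligible uniformly over $t\le n^k$. The algorithm runs in polynomial time and does not depend on $k$.

Conversely, suppose every local rule can be fast-forwarded. Fix a game and a player, and fast-forward the rule of Lemma~\ref{Solver}. For $1\le k\le n$, let $A_k$ imitate $\sigma^{n,k}$, obtaining each bit $v_t(x)$ as the majority of $\poly(n)$ runs of the fast-forwarding algorithm. (If the bits encode no action, it plays a default action.) As $t$ has $\poly(n)$ digits, the $A_k$ are a single PPT machine with $k$ as an extra input. For any constant $c$ and $k=\lceil c\log_2n\rceil$, we have $t\le n^{O(c)}$. So for all large $n$ the algorithm is reliable on these inputs, and $A_k$ has loss at most $n^{-c}P(n)+2^{-n}$. Since $P$ does not depend on $c$, the smallest loss among $A_1,\ldots,A_n$ is negligible.

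We do not know how large $k$ can be before the algorithm becomes unreliable, so we let the player find out. By the recursion in Lemma~\ref{BestReply}, the guarantee of $A_k$ in $G_n$ can be computed from $(1^n,k)$ in polynomial space. Hence so can the first $k$ with the best guarantee. By~\eqref{sandwich}, $\PSPACE=\BPP$, so a PPT strategy can compute this $k$ with error $2^{-n}$ and then follow $A_k$. Its loss is negligible. Doing this for both players gives a strong polynomial NE.
\end{proof}

One might expect that efficient players always have an equilibrium if computation is easy enough, say if $\Ptime=\PSPACE$. In that case they have approximate equilibria by Theorem~\ref{YesEq}, but the error cannot always be made negligible.

\begin{corollary}
\label{Derand}
If $\Ptime=\BPP$, and in particular if $\Ptime=\NP$, some polynomial Bayesian game has no polynomial NE.
\end{corollary}

\begin{proof}
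Suppose every such game has a polynomial NE. By Theorem~\ref{Exact} and~\eqref{sandwich}, every local rule can be fast-forwarded and $\PSPACE=\BPP$.

Fix a one-tape universal machine with polynomial overhead, which leaves its answer in the first cell. Consider the usual circuit for its tableau on input $(M,y)$, with $2^{|y|}$ rows and columns. Name a gate by $M$, $y$, its row, its column and a bounded index. These circuits form one local rule, and gates in row $j$ have depth $O(j)$.

Let $M$ be a deterministic polynomial-time machine. For long $y$, its answer is $v_t(x)$ for some $x$ of length $\Theta(|y|)$ and some $t\le\poly(|y|)$, both computable in linear space. The fast-forwarding algorithm finds this bit in time $O(|y|^c)$, where $c\ge1$ does not depend on $M$. Cycling through its coins shows that $\Ptime\subseteq\SPACE(n^c)$. By the space hierarchy theorem, $\Ptime\ne\PSPACE=\BPP$.
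\end{proof}

We do not know whether either implication in~\eqref{sandwich} can be reversed.

\section{Extensive Games}
\label{extensivesec}

When the players can move many times, the distinction between constant and negligible error disappears.

\begin{theorem}
\label{Extensive}
Fix $0\le\epsilon<1/2$. Every polynomial extensive game has a polynomial $\epsilon$-NE iff $\EXP=\BPP$. In that case every such game has a strong polynomial NE.
\end{theorem}

We use two published results. Koller and Megiddo~\cite{KM} show that optimal behavior strategies in a two-player zero-sum game with perfect recall can be computed in time polynomial in the size of the game tree. Feige and Kilian~\cite{FK} show that every language in $\EXP$ has a PPT referee, who exchanges private messages with a ``yes'' player and a ``no'' player, such that on every input the player on the true side has a strategy which wins with probability at least $2/3$ against every opponent. Sequential repetition raises this probability to $1-2^{-n}$ on inputs of length $n$.

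\begin{proof}
Suppose $\EXP=\BPP$. The game $G_n$ has a tree of size $2^{\poly(n)}$, in which chance first selects the referee's coins and a player's information set is the sequence of messages he has seen and sent. It has perfect recall. So a fixed deterministic algorithm finds optimal behavior strategies in time $2^{\poly(n)}$. Consider the map which takes $1^n$, an information set and a number $\omega\in[0,1)$ to the first move whose cumulative probability exceeds $\omega$. Its bits are computable in $\EXP=\BPP$. Using a uniform $\omega$ with $\poly(n)$ digits at each move, and amplifying, a PPT player follows the optimal strategy to within total variation distance $2^{-n}$ over the whole play. This gives a strong polynomial NE.

Conversely, suppose every polynomial extensive game has a polynomial $\epsilon$-NE. The Race game is one of them, so $\PSPACE=\BPP$ by Theorem~\ref{NoEq}. Given a language in $\EXP$, let $G_n$ be the following game. Bob names a string $x$ of length $n$. Alice is told $x$ and chooses the side ``yes'' or ``no'', and Bob takes the other side. They play the game of Feige and Kilian on $x$, and the loser pays $1$. Since Alice can choose the true side, $\val(G_n)\ge1-2^{1-n}$.

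Let $(A,B)$ be a polynomial $\epsilon$-NE. By Lemma~\ref{BestReply} it is strong, so $A$ guarantees $1-2\epsilon-o(1)$ against all strategies. Suppose $A$ chooses the false side on $x$ with probability $\delta$. Bob can name $x$ and use his winning strategy whenever this happens, which holds Alice to $1-2\delta+2^{1-n}$. So $\delta\le\epsilon+o(1)$, uniformly in $x$. Since $\epsilon<1/2$, the side chosen by $A$ decides the language with bounded error on all long inputs. Hence $\EXP=\BPP$.
\end{proof}

Proving outright that some polynomial zero-sum game has no equilibrium for efficient players is therefore the same problem as separating $\EXP$ from $\BPP$.

\end{document}
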